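# A short proof of the limit laws for change point estimators in high-dimensional regression under temporal dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu, Wang, Zhao and Yu found the limiting distributions of a two-step change point estimator in sparse regression, under functional dependence and sub-Weibull tails. We give a short, self-contained proof for the same estimator, including the concentration inequality and the consistency of the first step. Blocks of a single length replace the Cantor-set construction, and one comparison with the true partition replaces the case analysis of the dynamic programme. The proof also works under a weaker signal-to-noise condition.

## 1. The theorem

### Model

We observe $y_t=X_t^\top\beta_t^*+\epsilon_t$ and $X_t\in\mathbb R^p$ for $1\le t\le n$. There are change points $1=\eta_0<\eta_1<\dots<\eta_{K+1}=n+1$, and $\beta_t^*=b_j$ on $[\eta_j,\eta_{j+1})$. Put
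$$\kappa_k=|b_k-b_{k-1}|_2,\qquad v_k=\frac{b_k-b_{k-1}}{\kappa_k},\qquad \kappa=\min_k\kappa_k,\qquad \Delta=\min_j(\eta_{j+1}-\eta_j).$$
Everything may depend on $n$, except $K\ge1$ and the constants below. We write $|\cdot|_q$ for vector norms and $\|\cdot\|_q$ for $L^q$ norms. Assumptions 1–3 of Xu, Wang, Zhao and Yu [1] give the following.

**(A1)** Each $b_j$ has at most $s$ nonzero entries, $0<\kappa_k\le C_\kappa$, and $\mathbb E[\epsilon_t\mid X_t]=0$.

**(A2)** For $t\in\mathbb Z$, the vector $W_t=(\epsilon_t,X_t)\in\mathbb R^{p+1}$ is a time-invariant function of $(\omega_t,\omega_{t-1},\dots)$, where the innovations $\omega_t$ are i.i.d. There are constants $c,C,\gamma_1>0$ and $\gamma_2\in(0,2]$ such that, for $U_t=\epsilon_t$ and for every $U_t=v^\top X_t$ with $|v|_2=1$,
$$\sum_{i\ge j}\|U_t-U_{t,\{t-i\}}\|_4\le Ce^{-cj^{\gamma_1}},\qquad \mathbb P(|U_t|>x)\le 2e^{-(x/C)^{\gamma_2}}.$$
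Here $U_{t,\{t-i\}}$ is $U_t$ with $\omega_{t-i}$ replaced by an independent copy.

**(A3)** $X_t$ is centred, its covariance $\Sigma$ has smallest eigenvalue at least $c_{\min}>0$, and $v_k^\top\Sigma v_k\to\varpi_k$.

Set
$$\gamma=(1/\gamma_1+2/\gamma_2)^{-1}<1,\qquad L=\log(pn),\qquad d=sL,\qquad m=d^{2/\gamma-1}.$$
Then $d\to\infty$ and $d/m\to0$. The signal-to-noise condition of [1], Assumption 4b, is
$$\frac{sL^{2/\gamma}m}{\Delta\kappa^2}\to0.\tag{1}$$
We need only its consequence
$$\delta_n:=\sqrt s\,L^{1/\gamma}\left(\sqrt{\frac d{\Delta\kappa^2}}+\frac m{\Delta\kappa^2}\right)\to0.\tag{2}$$

### Estimator

Let $\lambda=C_\lambda\sqrt L$ and $\zeta=C_\zeta m$. For an integer interval $I\subset[1,n]$ with $|I|\ge\zeta$, let $\hat\beta_I$ minimise
$$\sum_{t\in I}(y_t-X_t^\top\beta)^2+\lambda|I|^{1/2}|\beta|_1 .$$
For $|I|<\zeta$ put $\hat\beta_I=0$. Define
$$\mathcal G(I)=\sum_{t\in I}\{(X_t^\top\hat\beta_I)^2-2y_tX_t^\top\hat\beta_I\}.$$
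As in [1], this vanishes when $|I|<\zeta$.

The first step, computed by the algorithm DPDU of [1], is a partition $\hat{\mathcal P}$ of $[1,n]$ into intervals that minimises $\sum_{I\in\mathcal P}\{\mathcal G(I)+\zeta\}$. Write its cells as $[\hat\eta_j,\hat\eta_{j+1})$, $0\le j\le\hat K$, and their fits as $\hat\beta_j$.

For the second step put $t_k^\pm=(\hat\eta_k+9\hat\eta_{k\pm1})/10$. The final estimator $\tilde\eta_k$ minimises, over integers $\eta\in(t_k^-,t_k^+)$,
$$Q_k(\eta)=\sum_{t_k^-\le t<\eta}(y_t-X_t^\top\hat\beta_{k-1})^2+\sum_{\eta\le t<t_k^+}(y_t-X_t^\top\hat\beta_k)^2 .$$
Ties may be broken in any measurable way, and $\tilde\eta_k$ is arbitrary if $k>\hat K$.

**Theorem.** *Assume (A1)–(A3) and (2). There is a constant $C_*$, depending only on $K$ and the constants in (A1)–(A3), such that the following holds whenever $C_\zeta>0$ and $C_\lambda\ge C_*\sqrt{1+1/C_\zeta}$. We have $\mathbb P(\hat K=K)\to1$, and for each $1\le k\le K$:*

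**(i)** $\kappa_k^2|\tilde\eta_k-\eta_k|=O_p(1)$.

**(ii)** *Suppose $\kappa_k\to\varrho>0$ and $(\epsilon_t,v_k^\top X_t)_{t\in\mathbb Z}\Rightarrow(\epsilon_t,\xi_t)_{t\in\mathbb Z}$ in finite-dimensional distributions. Define*
$$P(r)=\begin{cases}\sum_{t=0}^{r-1}(2\varrho\epsilon_t\xi_t+\varrho^2\xi_t^2),&r\ge0,\\[2pt] \sum_{t=r}^{-1}(-2\varrho\epsilon_t\xi_t+\varrho^2\xi_t^2),&r<0.\end{cases}$$
*Then $\tilde\eta_k-\eta_k\Rightarrow\arg\min_{r\in\mathbb Z}P(r)$ whenever this argmin is well defined, that is, a.s. unique. In all cases, for every $F\subset\mathbb Z$,*
$$\limsup_n\mathbb P(\tilde\eta_k-\eta_k\in F)\le\mathbb P(P\text{ has a global minimiser in }F).$$

**(iii)** *Suppose $\kappa_k\to0$ and $4\operatorname{Var}(n^{-1/2}\sum_{t=1}^n\epsilon_tv_k^\top X_t)\to\sigma^2$. Let $\mathbb B$ be a two-sided standard Brownian motion. Then*
$$\kappa_k^2(\tilde\eta_k-\eta_k)\Rightarrow\arg\min_{x\in\mathbb R}\{\varpi_k|x|+\sigma\mathbb B(x)\}.$$

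Under (1), this is the main theorem (Theorem 3) of [1]. Part (i) is a.1 and b.1 there, part (ii) is a.2, and part (iii) is b.2. The proofs in [1] also require $C_\lambda$ to be large. We have corrected one summation index and made three implicit conventions explicit. Section 6 shows that each of these changes is necessary.

## 2. Previous work and what is new

Limit laws of these two types are classical for mean changes in fixed dimension [2, 3]. For the present theorem, the only proof I know is that of [1], in its Appendices B, C, E and F. Its concentration inequality adapts the Cantor-set argument of Merlevède, Peligrad and Rio [4]. Its analysis of $\hat{\mathcal P}$ follows Rinaldo et al. [5].

Later work includes analogous limit laws for functional regression under mixing, with a different first step [6], and localisation rates for an accelerated dynamic programme [7]. Neither covers the theorem above. Cantor-like sets are still used for related Bernstein inequalities in [8].

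The main contribution here is the proof.

| Step | In [1] | Here |
|---|---|---|
| Bernstein inequality | Recursive Cantor sets, varying truncation levels, coupling | One block length and one truncation, with the same exponent $\gamma$ (Lemma 2) |
| Design and noise bounds | Two restricted eigenvalue theorems and several deviation lemmas | One union bound (Lemma 3) |
| First step | Four cases for the cells, then a separate argument for $\hat K=K$ | One lower bound for all intervals and one comparison (Lemmas 4, 5) |
| Refinement error | Four remainders, each subdivided | One quadratic identity (Lemma 6) |

The key to Lemma 2 is to truncate block sums rather than observations. A block sum of length $h$ has fourth-moment scale $\sqrt h$ and, by the triangle inequality, tail scale at most $h$. Cauchy–Schwarz combines these two facts with no loss in the exponent.

There are two by-products. Every $C_\zeta>0$ is allowed. Also, (2) is strictly weaker than (1), since it holds when $\Delta\kappa^2\asymp sL^{2/\gamma}m$. Thus (1), conjectured in [1] to be necessary, can be relaxed. I do not claim that (2) is sharp.

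The individual devices are classical: Wu's coupling [9], Gordin's decomposition [10], Bernstein blocks with Fuk–Nagaev truncation [11] (compare [12] for one-dependent sequences), sparse nets [13], and the Lasso cone argument [14]. Comparison with the true partition is also a standard idea; see, for example, [15].

Beyond basic probability, we use only four standard facts.

* **(F1)** For martingale differences $M_t$, $\|\max_{j\le\ell}|\sum_{t=1}^jM_t|\|_4\le C\sqrt\ell\max_t\|M_t\|_4$ (Doob and Burkholder).
* **(F2)** The unit sphere of $\mathbb R^s$ has a $1/4$-net with at most $9^s$ points.
* **(F3)** Consider an array with i.i.d. centred entries in each row, uniformly bounded fourth moments, and variances tending to $\sigma^2\ge0$. Let $S_n$ linearly interpolate the partial sums of row $n$. If $a_n\to\infty$, then $a_n^{-1/2}S_n(a_n\,\cdot)\Rightarrow\sigma\mathbb B$ in $C[0,M]$ for every $M$ (Donsker–Prokhorov [16]).
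* **(F4)** For $\varpi>0$ and $\sigma\ge0$, the process $\varpi|x|+\sigma\mathbb B(x)$ a.s. has at most one global minimiser ([17, Lemma 2.6]; trivial if $\sigma=0$).

Below, $n$ is sufficiently large, and $c,C$ are positive constants independent of $n$ that may change from line to line. In Section 3 they do not depend on $C_\lambda$ or $C_\zeta$.

## 3. Concentration

Let $e_0,\dots,e_p$ be the standard basis of $\mathbb R^{p+1}$, with $e_0^\top W_t=\epsilon_t$. Identify $\mathbb R^p$ with the span of $e_1,\dots,e_p$. The matrix
$$\Gamma=\mathbb EW_tW_t^\top=\operatorname{diag}(\mathbb E\epsilon_t^2,\Sigma)$$
has bounded operator norm by (A2).

In Lemmas 1 and 2, fix unit vectors $u,v\in\mathbb R^{p+1}$ and put
$$Z_t=u^\top(W_tW_t^\top-\Gamma)v,\qquad Z(I)=\sum_{t\in I}Z_t,\qquad a=2/\gamma_2\ge1.$$
Write $Z_t^{[j]}=\mathbb E[Z_t\mid\omega_{t-j+1},\dots,\omega_t]$, and similarly for other processes.

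**Lemma 1.** *For $q,j\ge1$,*
$$\|Z_t\|_q\le Cq^a,\qquad \|Z_t-Z_t^{[j]}\|_4\le Ce^{-cj^{\gamma_1}}.\tag{3}$$
*There is $\tau=\tau(n,u,v)\ge0$ such that, for every interval $I\subset\mathbb Z$, with $J$ ranging over its subintervals,*
$$\Big\|\max_{J\subset I}|Z(J)|\Big\|_4\le C\sqrt{|I|},\qquad \Big|\|Z(I)\|_2-\tau\sqrt{|I|}\Big|\le C.\tag{4}$$

*Proof.* Let $U_t=u^\top W_t$ and $V_t=v^\top W_t$. The tail assumption gives $\|U_t\|_q,\|V_t\|_q\le Cq^{1/\gamma_2}$. Cauchy–Schwarz then gives the first bound.

Next,
$$U_t^{[i+1]}-U_t^{[i]}=\mathbb E[U_t-U_{t,\{t-i\}}\mid\omega_{t-i},\dots,\omega_t].$$
Summing over $i\ge j$ gives $\|U_t-U_t^{[j]}\|_4\le Ce^{-cj^{\gamma_1}}$, and likewise for $V_t$. Conditional expectation is the best $L^2$ approximation, so
$$\|Z_t-Z_t^{[j]}\|_2\le\|U_tV_t-U_t^{[j]}V_t^{[j]}\|_2\le Ce^{-cj^{\gamma_1}}.$$
The inequality $\|Y\|_4^4\le\|Y\|_2\|Y\|_6^3$ now gives (3).

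Let $\mathcal F_t=\sigma(\omega_i:i\le t)$ and $G_t=\sum_{j\ge1}\mathbb E[Z_{t+j}\mid\mathcal F_t]$. Since $Z_{t+j}^{[j]}$ is centred and independent of $\mathcal F_t$, (3) gives $\|G_t\|_4\le C$. The variables $M_t=Z_t+G_t-G_{t-1}$ are stationary martingale differences, and
$$\sum_{t=1}^jZ_t=\sum_{t=1}^jM_t+G_0-G_j .$$
The first part of (4) follows from (F1) and $\|\max_{0\le j\le\ell}|G_j|\|_4\le C\ell^{1/4}$. The second holds with $\tau=\|M_0\|_2$. ∎

**Lemma 2 (Bernstein inequality).** *For an interval $I$ of length $\ell$ and $x\ge1$,*
$$\mathbb P(|Z(I)|>x)\le C\ell e^{-cx^\gamma}+4e^{-cx^2/\ell}.$$

*Proof.* Put $h=\lceil x^{\gamma/\gamma_1}\rceil$. Since $1-\gamma/\gamma_1=a\gamma$, we have
$$h^{\gamma_1}\ge x^\gamma,\qquad (x/h)^{1/a}\ge x^\gamma/2.$$
Cut $I$ into consecutive blocks $B_i$ of length $h$, the last possibly shorter. Let $Y_i$ be the conditional expectation of $Z(B_i)$ given the innovations in $B_i$ and at the $h$ preceding times. The $Y_i$ with odd $i$ are independent, and so are those with even $i$. By Lemma 1, and the approximation and contraction properties of conditional expectation,
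$$\Big\|Z(I)-\sum_iY_i\Big\|_2\le C\ell e^{-cx^\gamma},\qquad \|Y_i\|_4^2\le C|B_i|,\qquad \|Y_i\|_q\le Chq^a.\tag{5}$$

The last bound gives $\mathbb E(|Y_i|/h)^{j/a}\le(Cj)^j$ for integers $j\ge1$. Expanding the exponential, we find a constant $c_0>0$ such that
$$\Lambda_i=\exp\{c_0(|Y_i|/h)^{1/a}\}\quad\text{satisfies}\quad\mathbb E\Lambda_i^2\le2.$$
In particular, $\mathbb P(Y_i>x)\le2e^{-c_0x^\gamma}$.

Let $\bar Y_i=\min(Y_i,x)$ and $0\le\alpha\le c_0x^{\gamma-1}/2$. For $0\le y\le x$,
$$\alpha y\le\tfrac12c_0x^\gamma(y/x)^{1/a}\le c_0(y/h)^{1/a}.$$
Hence $\max(1,e^{\alpha\bar Y_i})\le\Lambda_i$. Now use $e^z\le1+z+z^2\max(1,e^z)$ and $\mathbb E\bar Y_i\le0$:
$$\mathbb Ee^{\alpha\bar Y_i}\le1+\alpha^2\,\mathbb E[Y_i^2\Lambda_i]\le1+\alpha^2\|Y_i\|_4^2\|\Lambda_i\|_2\le e^{C_0\alpha^2|B_i|}$$
for a constant $C_0$. Choose $\alpha=\min\{x/(6C_0\ell),\,c_0x^{\gamma-1}/2\}$. By independence,
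$$\mathbb P\Big(\sum_{i\text{ odd}}\bar Y_i>x/3\Big)\le e^{-\alpha x/3+C_0\alpha^2\ell}\le e^{-\alpha x/6}\le e^{-cx^2/\ell}+e^{-cx^\gamma}.$$
The same bound holds for even $i$.

If $Z(I)>x$, then one of these two sums exceeds $x/3$, or some $Y_i$ exceeds $x$, or $Z(I)-\sum_iY_i>x/3$. The last two events have probability at most $C\ell e^{-cx^\gamma}$, by the tail bound for $Y_i$ and by (5). Applying the same argument to $-Z$ completes the proof. ∎

Define
$$D_I=\sum_{t\in I}(W_tW_t^\top-\Gamma),\qquad N(u)=|u|_2+|u|_1/\sqrt s,\qquad \phi(\ell)=\sqrt{d(\ell+m)}.$$

**Lemma 3.** *There is an event $\mathcal E$ of probability at least $1-C/n$ on which, for all intervals $I\subset[1,n]$,*
$$|u^\top D_Iv|\le CL^{1/\gamma}\sqrt{|I|}\quad\text{for }u,v\in\{e_0,\dots,e_p,v_1,\dots,v_K\},\tag{6}$$
$$|u^\top D_Iv|\le C\phi(|I|)N(u)N(v)\quad\text{for all }u,v\in\mathbb R^{p+1}.\tag{7}$$

*Proof.* Let $q\ge\log n$, and let $\mathcal A$ be a set of at most $e^{2q}$ unit vectors. For fixed $I$ and $u,v\in\mathcal A$, Lemma 2 shows that
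$$|u^\top D_Iv|\le C\big(\sqrt{q|I|}+q^{1/\gamma}\big)\tag{8}$$
fails with probability $O(ne^{-8q})$, if $C$ is large. There are at most $e^{6q}$ triples $(I,u,v)$. So (8) holds for all of them with probability $1-O(1/n)$. Taking $q=L$ gives (6).

For (7), take $q=d$, and note that $d^{1/\gamma}=\sqrt{dm}$. Let $\mathcal A$ be a union of $1/4$-nets of the unit spheres of all coordinate subspaces of dimension $\min(s,p+1)$. By (F2), we may take $|\mathcal A|\le(9(p+1))^s\le e^{2d}$.

Let $\mu$ be the maximum of $|u^\top D_Iv|$ over $s$-sparse unit vectors. Approximating $u$ and $v$ within their subspaces gives $\mu\le C\phi(|I|)+\mu/2$. Hence $\mu\le C\phi(|I|)$.

Finally, sort the coordinates of an arbitrary $u$ by decreasing magnitude, and split it into successive $s$-sparse pieces $u^0,u^1,\dots$. For $i\ge1$ we have $|u^i|_2\le|u^{i-1}|_1/\sqrt s$, so $\sum_i|u^i|_2\le N(u)$. Split $v$ in the same way. Bilinearity gives (7). ∎

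## 4. Deterministic analysis on $\mathcal E$

Throughout this section we work on $\mathcal E$. Define
$$R_I(\beta)=\sum_{t\in I}\{(y_t-X_t^\top\beta)^2-\epsilon_t^2\},\qquad \bar\beta_I=\frac1{|I|}\sum_{t\in I}\beta_t^*,\qquad V(I)=\sum_{t\in I}|\beta_t^*-\bar\beta_I|_2^2 .$$
The difference $R_I(\hat\beta_I)-\mathcal G(I)=\sum_{t\in I}(y_t^2-\epsilon_t^2)$ is additive in $I$. Therefore $\hat{\mathcal P}$ minimises $\sum_{I\in\mathcal P}\{R_I(\hat\beta_I)+\zeta\}$.

Let $S$ be the union of the supports of the $b_j$, so $|S|\le(K+1)s$. Every $u$ supported on $S$ satisfies $N(u)\le C|u|_2$. Also $|\beta_t^*-\bar\beta_I|_2\le KC_\kappa$.

Put $m_0=d^{1/4}m^{3/4}$. Since $d/m\to0$,
$$d\le\sqrt{dm}\le m_0=o(\zeta),\qquad \sup_{\ell\ge m_0}\phi(\ell)^2/\ell=o(m_0).\tag{9}$$

**Lemma 4.** *Every interval $I\subset[1,n]$ satisfies*
$$R_I(\hat\beta_I)\ge cV(I)-Cm_0.\tag{10}$$
*If $|I|\ge\zeta$, then also*
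$$N(\hat\beta_I-\bar\beta_I)\le C\sqrt{d/|I|},\qquad R_I(\hat\beta_I)\le R_I(\bar\beta_I)+Cd.\tag{11}$$

*Proof.* Write $\ell=|I|$ and $\phi=\phi(\ell)$. If $\ell<m_0$, then $V(I)\le Cm_0$, and (7) gives
$$R_I(\hat\beta_I)\ge-\sum_{t\in I}\epsilon_t^2\ge-C(\ell+\phi)\ge-Cm_0 .$$
So assume $\ell\ge m_0$.

*The cost of $\bar\beta_I$.* Split $I$ into at most $K+1$ intervals $J$, on each of which $\beta_t^*-\bar\beta_I$ is a constant vector $w_J$. Since $N(w_J)\le C|w_J|_2\le C$, (7) gives
$$\begin{aligned}R_J(\bar\beta_I)&=|J|\,w_J^\top\Sigma w_J+(w_J+2e_0)^\top D_Jw_J\\&\ge c_{\min}|J||w_J|_2^2-C\big(\sqrt{d|J|}+\sqrt{dm}\big)|w_J|_2\\&\ge\tfrac12c_{\min}|J||w_J|_2^2-Cm_0 .\end{aligned}$$
Summing over $J$ gives $R_I(\bar\beta_I)\ge cV(I)-Cm_0$.

*The cone condition.* Let $\theta=\hat\beta_I-\bar\beta_I$. Because $\sum_J|J|w_J=0$ and $e_0^\top\Gamma\theta=0$,
$$\begin{aligned}T:=R_I(\hat\beta_I)-R_I(\bar\beta_I)&=\sum_{t\in I}(X_t^\top\theta)^2-2\sum_J(e_0+w_J)^\top D_J\theta\\&\ge\sum_{t\in I}(X_t^\top\theta)^2-C_1\phi N(\theta).\end{aligned}\tag{12}$$
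Here $C_1$ does not depend on the tuning constants. We take $C_*=2C_1$.

We claim that $N(\theta)\le C|\theta|_2$. If $\ell<\zeta$, this holds because $\theta=-\bar\beta_I$ is supported on $S$. If $\ell\ge\zeta$, optimality of the Lasso gives, with $C_2=1+2\sqrt{K+1}$,
$$T\le\lambda\sqrt\ell\,(2|\theta_S|_1-|\theta|_1)\le C_\lambda\sqrt{d\ell}\,\{C_2|\theta|_2-N(\theta)\}.\tag{13}$$
In this case $C_1\phi\le C_1\sqrt{1+1/C_\zeta}\sqrt{d\ell}\le\frac12C_\lambda\sqrt{d\ell}$. Comparing (12) with (13) gives $N(\theta)\le2C_2|\theta|_2$, as claimed.

*Conclusion.* By (9), $\phi=o(\ell)$. So (7), (12) and the claim give
$$T\ge c_{\min}\ell|\theta|_2^2-C\phi(|\theta|_2^2+|\theta|_2)\ge\tfrac12c_{\min}\ell|\theta|_2^2-C\phi|\theta|_2.\tag{14}$$
Thus $T\ge-C\phi^2/\ell\ge-Cm_0$, which proves (10). For $\ell\ge\zeta$, (13) and (14) give $|\theta|_2\le C\sqrt{d/\ell}$, and then (13) gives $T\le Cd$. This proves (11). ∎

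**Lemma 5.** *We have $\hat K=K$. For $1\le k\le K$ and $0\le j\le K$,*
$$|\hat\eta_k-\eta_k|\le Cm/\kappa_k^2=o(\Delta),\qquad |\hat\beta_j-b_j|_1\le C\delta_n\kappa L^{-1/\gamma}.$$

*Proof.* By (2), $m=o(\Delta\kappa^2)$. So each true segment $I$ has length at least $\zeta$, and on it $R_I(\bar\beta_I)=0$. Compare $\hat{\mathcal P}$ with the true partition, using (10) for the former and (11) for the latter:
$$c\sum_{I\in\hat{\mathcal P}}V(I)+(\hat K+1)(\zeta-Cm_0)\le(K+1)(\zeta+Cd).$$
Both $m_0$ and $d$ are $o(\zeta)$. Hence $\hat K\le K$, and $V(I)\le Cm$ for every cell $I$.

Let $g_k$ be the distance from $\eta_k$ to $\{\hat\eta_0,\dots,\hat\eta_{\hat K+1}\}$. The cell $I$ containing $\eta_k$ has at least $\min(g_k,\Delta)$ times with coefficient $b_{k-1}$, and at least as many with coefficient $b_k$. Therefore
$$\tfrac12\kappa_k^2\min(g_k,\Delta)\le V(I)\le Cm .$$
This forces $g_k\le Cm/\kappa_k^2=o(\Delta)$. The points $\eta_0,\dots,\eta_{K+1}$ are $\Delta$-separated. So the estimated points nearest to $\eta_1,\dots,\eta_K$ are strictly increasing and differ from $1$ and $n+1$. Thus $\hat K=K$ and $|\hat\eta_k-\eta_k|=g_k$.

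The $j$th cell $I$ now has length at least $\Delta/2\ge\zeta$, and
$$|\bar\beta_I-b_j|_2\le\frac2\Delta\sum_{k=1}^Kg_k\kappa_k\le\frac{Cm}{\kappa\Delta}.$$
This difference is supported on $S$. Together with (11),
$$|\hat\beta_j-b_j|_1\le C\sqrt s\Big(\sqrt{d/\Delta}+\frac m{\kappa\Delta}\Big)=C\delta_n\kappa L^{-1/\gamma}.\qquad∎$$

Fix $k$. Lemma 5 shows that the refinement window satisfies
$$\eta_{k-1}<t_k^-<\eta_k-\Delta/2,\qquad \eta_k+\Delta/2<t_k^+<\eta_{k+1}.\tag{15}$$
Put $I_r=[\eta_k,\eta_k+r)$ for $r\ge0$ and $I_r=[\eta_k+r,\eta_k)$ for $r<0$. For $\eta_k+r$ in the window, define
$$H_n(r):=Q_k(\eta_k+r)-Q_k(\eta_k)=\operatorname{sgn}(r)\{R_{I_r}(\hat\beta_{k-1})-R_{I_r}(\hat\beta_k)\}.$$
Replacing $\hat\beta_{k-1},\hat\beta_k$ by $b_{k-1},b_k$ gives
$$H_n^*(r)=\sum_{t\in I_r}\{2\operatorname{sgn}(r)\kappa_k\epsilon_tv_k^\top X_t+\kappa_k^2(v_k^\top X_t)^2\}.\tag{16}$$
We use (16) to define $H_n^*$ on all of $\mathbb Z$.

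**Lemma 6.** *Throughout the window, $|H_n(r)-H_n^*(r)|\le C\delta_n(1+\kappa_k^2|r|)$.*

*Proof.* Let $j\in\{k-1,k\}$ and $\theta=\hat\beta_j-b_j$. By (15), on $I_r$ we have $y_t-X_t^\top b_j=u^\top W_t$ for a single $u\in\{e_0,\,e_0\pm\kappa_kv_k\}$. Hence
$$R_{I_r}(\hat\beta_j)-R_{I_r}(b_j)=|r|(\theta-2u)^\top\Gamma\theta+(\theta-2u)^\top D_{I_r}\theta .$$
By Lemma 5 and $e_0^\top\Gamma\theta=0$, the first term has absolute value at most
$$C|r|(|\theta|_2+\kappa_k)|\theta|_2\le C\delta_n\kappa_k^2|r|.$$
For the second, expand $\theta$ in the standard basis and use (6). Its absolute value is at most
$$CL^{1/\gamma}\sqrt{|r|}\,(|\theta|_1+1+\kappa_k)|\theta|_1\le C\delta_n\kappa_k\sqrt{|r|}\le C\delta_n(1+\kappa_k^2|r|).\qquad∎$$

## 5. Proof of the theorem

Lemmas 3 and 5 give $\mathbb P(\hat K=K)\to1$. Write
$$H_n^*(r)=\kappa_k^2|r|\,v_k^\top\Sigma v_k+2\kappa_kA_1(r)+\kappa_k^2A_2(r),\tag{17}$$
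where
$$A_1(r)=\operatorname{sgn}(r)\,e_0^\top D_{I_r}v_k,\qquad A_2(r)=v_k^\top D_{I_r}v_k .$$
Up to sign, both are sums covered by Lemma 1.

### Tightness

Apply (4) on dyadic ranges. For $y>0$ and $i=1,2$,
$$\mathbb E\sup_{|r|\ge y}\frac{|A_i(r)|}{|r|}\le\sum_{j\ge0}\frac{C\sqrt{2^{j+1}y}}{2^jy}\le\frac C{\sqrt y}.$$
Take $y=M/\kappa_k^2$ with $M\ge1$. By (17) and Markov's inequality, with probability at least $1-C/\sqrt M$,
$$H_n^*(r)\ge\tfrac12c_{\min}\kappa_k^2|r|\quad\text{whenever }\kappa_k^2|r|\ge M.$$
If $\mathcal E$ also holds, Lemma 6 gives $H_n(r)>0=H_n(0)$ for all such $r$ in the window. Therefore
$$\limsup_n\mathbb P(\kappa_k^2|\tilde\eta_k-\eta_k|\ge M)\le C/\sqrt M,$$
which proves (i).

### Local convergence

Fix $M$. By (15) and $\Delta\kappa_k^2\to\infty$, on $\mathcal E$ the window eventually contains all $\eta_k+r$ with $\kappa_k^2|r|\le M$. Lemma 6 gives $H_n-H_n^*\to0$ uniformly on this range. It therefore suffices to study $H_n^*$.

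In case (ii), stationarity, (16) and the continuous mapping theorem give
$$(H_n(r))_{|r|\le M}\Rightarrow(P(r))_{|r|\le M}\quad\text{for every }M.\tag{18}$$

In case (iii), extend all functions of $r$ by linear interpolation. Put $\ell=\kappa_k^{-2}$, $h=\lceil\ell^{2/3}\rceil$ and $Z_t=\epsilon_tv_k^\top X_t$. For $i\in\mathbb Z$ let
$$B_i=[\eta_k+ih,\eta_k+(i+1)h),\qquad Y_i=\mathbb E[Z(B_i)\mid\omega_t,\ t\in B_i].$$
These $Y_i$ are i.i.d. and centred. Lemma 1 gives
$$\|Y_i\|_4\le C\sqrt h,\qquad \|Z(B_i)-Y_i\|_2\le\sum_{j=1}^h\|Z_0-Z_0^{[j]}\|_2\le C.$$
The second part of (4), at length $n$, gives $2\tau\to\sigma$. At length $h$ it then gives $\|2Y_i/\sqrt h\|_2\to\sigma$.

Let $\tilde A$ be the polygon with $\tilde A(0)=0$ and increment $Y_i$ over $[ih,(i+1)h]$. The range $|r|\le M\ell$ involves $O(\ell/h)$ blocks. With $i$ running over these blocks,
$$\begin{aligned}\mathbb E\sup_{|r|\le M\ell}|A_1(r)-\tilde A(r)|&\le\sum_i\|Z(B_i)-Y_i\|_2+2\Big\|\max_i\max_{J\subset B_i}|Z(J)|\Big\|_4\\&=O\big(\ell/h+(\ell/h)^{1/4}\sqrt h\big)=o(\sqrt\ell).\end{aligned}$$
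Apply (F3) to $2Y_i/\sqrt h$, with $a_n=\ell/h$, on the two independent sides of the origin. This gives $2\kappa_kA_1(\ell\,\cdot)\Rightarrow\sigma\mathbb B$ in $C[-M,M]$. By (4), the last term of (17) is $O_p(\kappa_k)$ uniformly on this range. Hence
$$H_n(x/\kappa_k^2)\Rightarrow\varpi_k|x|+\sigma\mathbb B(x)\quad\text{in }C[-M,M],\text{ for every }M.\tag{19}$$

### Convergence of the minimisers

Let $f_n\Rightarrow f$ denote (18) or (19), with domain $\mathbb Z$ or $\mathbb R$ respectively. Correspondingly, let $x_n$ be $\tilde\eta_k-\eta_k$ or $\kappa_k^2(\tilde\eta_k-\eta_k)$. On $\mathcal E$, the point $x_n$ minimises $f_n$ over its window.

For a compact subset $F$ of the domain and all large $M$, the portmanteau theorem gives
$$\limsup_n\mathbb P(x_n\in F)\le\mathbb P\Big(\min_Ff\le\min_{|x|\le M}f(x)\Big).$$
As $M\to\infty$, the right side decreases to $\mathbb P(f\text{ has a global minimiser in }F)$. By (i), $x_n$ is tight, so this bound extends to every closed $F$.

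Taking $F$ to be the whole domain shows that a minimiser exists a.s. When it is a.s. unique, the bound is the portmanteau criterion for $x_n\Rightarrow\arg\min f$. This proves (ii), and with (F4) it proves (iii). ∎

## 6. How the original statement must be read

This section is not used in the proof. In every example, $p=K=1$, $\eta_1=\lfloor n/2\rfloor$, $b_0=0$ and $b_1=\kappa$. The $X_t$ are i.i.d. random signs, and $\epsilon_t=X_tu_t$, where $(u_t)$ is centred and independent of $(X_t)$. The summands in (16) are then $\kappa^2\pm2\kappa u_t$. The $w_t$ below are i.i.d. standard normal.

**The summation index.** For $r>0$, the statement in [1] sums over $1\le t\le r$. Its proof gives $0\le t\le r-1$, as we do. The two versions agree in law for independent data, but not in general.

Take $\kappa=1$ and $u_t=w_t-w_{t-1}$, so that $P(r)=|r|+2(w_{r-1}-w_{-1})$. Put $g(x)=\prod_{j\ge1}\mathbb P(w_j>x-j/2)$. Our walk is minimised at $0$ with probability $\mathbb E[g(w_0)^2]$. For the printed walk this probability is $(\mathbb Eg(w_0))^2$, which is strictly smaller.

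**Uniqueness in (ii).** Writing $\arg\min P$ presupposes a unique minimiser. Without one, there may be no limit law. Let the $u_t$ be i.i.d. signs and $\kappa=2+(-1)^n/\log n$. Here $\delta_n=o(1/\log n)$. By Lemma 6, $\mathbb P(\tilde\eta_1=\eta_1)$ tends to $1$ along even $n$, and is at most $1/2+o(1)$ along odd $n$.

**The limit defining $\sigma^2$.** The long-run variance in [1] is defined as the limit in (iii), and Lemma 2 there asserts its existence. By (4), it does exist when the law of the process $(\epsilon_tv_k^\top X_t)_t$ does not depend on $n$. In general it need not, as $u_t=w_t+(-1)^nw_{t-1}$ shows. The variances are always bounded, and our proof applies along every subsequence on which they converge.

**Joint innovations.** In [1], $X$ and $\epsilon$ each have an i.i.d. innovation sequence, and the proofs treat the pairs of innovations as i.i.d. Those pairs are our $\omega_t$, and their two components may be arbitrarily dependent. Marginal assumptions alone would not suffice. If $u_t\equiv u$ is a single random sign and $\kappa=1$, then $(X_t)$ and $(\epsilon_t)$ are each i.i.d. and $\mathbb E[\epsilon_t\mid X_t]=0$. Yet $P(r)=|r|+2ur$ has no minimiser.

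## References

1. H. Xu, D. Wang, Z. Zhao and Y. Yu. Change-point inference in high-dimensional regression models under temporal dependence. *Ann. Statist.* 52 (2024), 999–1026. Numbering follows arXiv:2207.12453.
2. Y.-C. Yao and S. T. Au. Least-squares estimation of a step function. *Sankhyā A* 51 (1989).
3. J. Bai. Least squares estimation of a shift in linear processes. *J. Time Series Anal.* 15 (1994).
4. F. Merlevède, M. Peligrad and E. Rio. A Bernstein type inequality and moderate deviations for weakly dependent sequences. *Probab. Theory Related Fields* 151 (2011).
5. A. Rinaldo, D. Wang, Q. Wen, R. Willett and Y. Yu. Localizing changes in high-dimensional regression models. *AISTATS* (2021). arXiv:2010.10410.
6. S. Kumar, H. Xu, H. Cho and D. Wang. Estimation and inference for change points in functional regression time series. arXiv:2405.05459.
7. C. Qian, G. Wang and C. Zou. Reliever: relieving the burden of costly model fits for changepoint detection. *J. Mach. Learn. Res.* 26 (2025).
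8. H. Xu, S. Guerrier, R. Li and Y. Ke. On tail-robust autocovariance matrix estimation for high-dimensional and potentially nonstationary time series. arXiv:2609.04418.
9. W. B. Wu. Nonlinear system theory: another look at dependence. *Proc. Natl. Acad. Sci. USA* 102 (2005).
10. M. I. Gordin. The central limit theorem for stationary processes. *Soviet Math. Dokl.* 10 (1969).
11. D. Kh. Fuk and S. V. Nagaev. Probability inequalities for sums of independent random variables. *Theory Probab. Appl.* 16 (1971).
12. M. Lemańczyk. General Bernstein-like inequality for additive functionals of Markov chains. arXiv:1811.09870.
13. P.-L. Loh and M. J. Wainwright. High-dimensional regression with noisy and missing data: provable guarantees with nonconvexity. *Ann. Statist.* 40 (2012).
14. P. J. Bickel, Y. Ritov and A. B. Tsybakov. Simultaneous analysis of Lasso and Dantzig selector. *Ann. Statist.* 37 (2009).
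15. F. Leonardi and P. Bühlmann. Computationally efficient change point detection for high-dimensional regression. arXiv:1601.03704.
16. Yu. V. Prokhorov. Convergence of random processes and limit theorems in probability theory. *Theory Probab. Appl.* 1 (1956).
17. J. Kim and D. Pollard. Cube root asymptotics. *Ann. Statist.* 18 (1990).
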